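\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}
\newcommand{\sub}[1]{\par\refstepcounter{subsection}\medskip\noindent
\textbf{(\thesubsection)\ #1.}\ \ignorespaces}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{\mathbb{C}h}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\VV}{Vert}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\Flag}{Flag}
\newcommand{\kk}{\mathbf{k}}
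\newcommand{\Sg}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\db}[1]{(\!(#1)\!)}

\begin{document}

\title{The plethystic Laplacian and orbits of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The free modular operad $\MM\V$ on a stable $\Sg$-module $\V$, and the
Feynman transform $\FF\A$ of a modular operad $\A$, are direct sums indexed
by stable graphs. The main result of Getzler and Kapranov
\cite[Theorem 8.13 and Corollary 8.15]{GK} computes their equivariant Euler
characteristics without listing the graphs:
\begin{align*}
\Ch(\MM\V) &= \Log\bigl(\exp(\Delta)\Exp(\Ch(\V))\bigr), \\
\Ch(\FF\A) &= \Log\bigl(\exp(-\Delta)\Exp(\Ch(\A))\bigr).
\end{align*}
Here $\Exp$ and $\Log$ are the plethystic exponential and logarithm, and
$$
\Delta = \sum_{n=1}^\infty \hbar^n \Bigl( \frac n2
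\frac{\partial^2}{\partial p_n^2} + \frac{\partial}{\partial p_{2n}} \Bigr)
$$
is the plethystic Laplacian. These formulas are the standard means of
passing between the Euler characteristics of $\mathcal M_{g,n}$ and
$\overline{\mathcal M}_{g,n}$; see \cite{BCPS} for a recent application. We
give a short proof of both, starting from the definitions.

Our model is the simplest form of Wick's theorem,
$$
\exp\Bigl(\frac12\frac{d^2}{dx^2}\Bigr) x^N
= \sum_\iota x^{|\operatorname{Fix}(\iota)|} ,
$$
in which $\iota$ runs over the involutions of a set with $N$ elements. It
holds because $\frac12 d^2/dx^2$ removes one pair of elements in all
possible ways. If the set carries a permutation $\sigma$, then $\Delta$
removes one \emph{$\sigma$-orbit} of disjoint pairs in all possible ways.
Indeed, such an orbit either joins two $n$-cycles, in one of $n$ ways, or
joins the opposite points of a $2n$-cycle, and these are the two terms of
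$\Delta$.

To exploit this, we form a sum $Z_t$ over all graphs and their automorphisms,
giving each orbit of edges the weight $t$. Sorting the graphs by their
components shows that $Z_1$, $Z_0$ and $Z_{-1}$ are the plethystic
exponentials of the characteristics of the free modular operad, its
generators, and the Feynman transform. Sorting the graphs by their vertices
shows that $Z_t=\exp(t\Delta)Z_0$. Both formulas follow.

The plan of passing to disconnected graphs, gluing legs and taking a
logarithm is that of \cite{GK}. There, gluing is realized as the adjoint of
multiplication by $\Exp(\hbar h_2)$ for the Hall inner product. This adjoint
is identified on the one hand with an operation on representations, by
Frobenius reciprocity, and on the other hand with a differential operator,
by expanding a plethysm. The argument also rests on the theorem that
plethysm corresponds to composition of $\Sg$-modules, in a graded form whose
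proof is only indicated. The formula for $\FF\A$ is deduced from the
homotopy invertibility of $\FF$, with the remark that one could instead
suspend each edge; we follow that remark.

Our proof uses no inner product, no Frobenius reciprocity, no composition
theorem and no duality. Its inputs are the trace of an averaging projector,
the monomial basis of a symmetric algebra, and the algebraic independence of
the power sums. The trace of an automorphism on the tensor product over the
vertices, with its Koszul signs, never has to be evaluated.

The closest work in method is that of Borinsky and Vogtmann \cite{BVo},
continued in \cite{BVe} and \cite{B}, on the Euler characteristics of
particular graph complexes. They sum over graphs with an automorphism, with a
sign for each orbit of edges; they reach disconnected graphs by an Euler
product; and they build graphs from involutions commuting with a permutation.
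We use all three devices. They obtain their generating functions from the
exponential formula for cycle index series of species, which the direct
reading of $\Delta$ lets us avoid. The number of matchings fixed by a
permutation is itself classical, and underlies Read's enumeration of graphs
with given valences \cite{Read}. Our use of coloured legs is P\'olya's
\cite{Polya}, in the linear form of \cite[Chapter I, Appendix A]{Mac}.
Petersen \cite{Pet} and Kannan and Song \cite{KS} compute the contributions
of individual graphs by a different method, using wreath product symmetric
functions.

Section 1 contains the definitions, Section 2 the lemma on $\Delta$, and
Section 3 the proof of the formulas.

\section{Stable graphs and characteristics}

In this section, we set up the objects which occur in the formulas. The
ground field $\kk$ has characteristic zero, and tensor products of graded
vector spaces obey the Koszul sign rule.

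\sub{Stable $\Sg$-modules}
For an endomorphism $\sigma$ of degree zero of a finite-dimensional graded
vector space $U$, put $\Str(\sigma|U)=\sum_i(-1)^i\Tr(\sigma|U_i)$ and
$\chi(U)=\Str(1|U)$. If a finite group $\Gamma$ acts on $U$, the average of
its elements is a projector whose image is isomorphic to the space of
coinvariants. Hence
\begin{equation} \label{average}
\chi(U_\Gamma) = \frac1{|\Gamma|} \sum_{\sigma\in\Gamma} \Str(\sigma|U) .
\end{equation}

A stable $\Sg$-module $\V$ is a family of graded $\Sg_n$-modules
$\V\db{g,n}$, $g,n\ge0$, which vanish unless $2g-2+n>0$. We take them to be
finite-dimensional until \eqref{complexes}, where chain complexes are
treated. Transport of structure defines $\V\db{g,I}$ for any finite set $I$.

\sub{Graphs}
A graph $G$ consists of a finite set $\VV(G)$ of vertices, each with a genus
$g(v)\ge0$; a finite set $\Flag(G)=\coprod_v\Flag(v)$ of flags; and an
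involution $\iota$ of $\Flag(G)$, possibly the identity. The two-cycles of
$\iota$ form the set $\Edge(G)$, and its fixed points form the set
$\Leg(G)$. All our graphs are stable: $2g(v)-2+|\Flag(v)|>0$ for every $v$.

Graphs may be disconnected or empty; the empty graph is not connected. An
isomorphism is a pair of bijections, on vertices and on flags, respecting all
the structure. In particular, automorphisms may permute the legs. Sums over
graphs are always taken over isomorphism classes.

Put $\kappa(G)=|\Edge(G)|+\sum_v(g(v)-1)$. The genus of a connected graph is
$\kappa(G)+1$. The \emph{weight} of $G$ is
$$
2\kappa(G)+|\Leg(G)| = \sum_v \bigl(2g(v)-2+|\Flag(v)|\bigr) .
$$
By stability, it is positive unless $G$ is empty, and there are finitely
many graphs of each weight. The group $\Aut(G)$ acts on
$$
\V(G) = \bigotimes_{v\in\VV(G)} \V\db{g(v),\Flag(v)} .
$$
Observe that this space does not depend on $\iota$.

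\sub{The functors $\MM_t$}
For $t=1$, $0$, $-1$, let $L_t$ be respectively $\kk$ in degree $0$, the zero
space, and $\kk$ in degree $-1$. Put
$\V_t(G)=\V(G)\otimes L_t^{\otimes\Edge(G)}$. If $\sigma\in\Aut(G)$ has
$o(\sigma,G)$ orbits on $\Edge(G)$, then
\begin{equation} \label{sign}
\Str\bigl(\sigma\big|L_t^{\otimes\Edge(G)}\bigr) = t^{o(\sigma,G)} ,
\end{equation}
where $0^0=1$. This is clear for $t=1$ and $t=0$. For $t=-1$, an orbit of
$n$ edges contributes $(-1)^n$ from its degree and $(-1)^{n-1}$ from the sign
of an $n$-cycle.

Let $N(G)$ be the vector space with basis the numberings of the legs of $G$,
and define
$$
\MM_t\V\db{g,n} = \bigoplus_G \bigl(\V_t(G)\otimes N(G)\bigr)_{\Aut(G)} ,
$$
where $G$ runs over the connected graphs of genus $g$ with $n$ legs, and
$\Sg_n$ acts by renumbering. Splitting the numberings into $\Aut(G)$-orbits
turns this into the sum over graphs with numbered legs used in \cite{GK}.
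Thus $\MM_1\V=\MM\V$ is the free modular operad, and $\MM_{-1}\V$ is its
twist by $\Det(\Edge(G))=L_{-1}^{\otimes\Edge(G)}$. Only the graphs with one
vertex and no edges contribute when $t=0$, so $\MM_0\V=\V$.

\sub{Characteristics}
Give $\hbar$ weight $2$ and $p_n$ weight $n$. Let $R_w$ be the part of
weight $w$ of $\kk[\hbar^{\pm1},p_1,p_2,\dots]$, and let
$R=\prod_{w\ge0}R_w$. For a permutation $\sigma$ of a finite set $S$, let
$p(\sigma|S)$ be the monomial with one factor $p_n$ for each $n$-cycle of
$\sigma$. The characteristic of $\V$ is the element
$$
\Ch(\V) = \sum_{g,n} \frac{\hbar^{g-1}}{n!} \sum_{\sigma\in\Sg_n}
\Str\bigl(\sigma\big|\V\db{g,n}\bigr)\, p(\sigma|\{1,\dots,n\})
$$
of $R$. All of its terms have positive weight.

Let $\psi_n$ be the substitution $\hbar\mapsto\hbar^n$, $p_k\mapsto p_{nk}$.
For a series $f$ with only terms of positive weight, put
$$
\Exp(f) = \exp\sum_{n=1}^\infty \frac{\psi_nf}{n} , \qquad
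\Log(1+f) = \sum_{n=1}^\infty \frac{\mu(n)}{n}\,\psi_n\log(1+f) .
$$
As in \cite{Cad}, we have
$\Log\Exp(f)=\sum_{n,k}\mu(n)\psi_{nk}f/nk=f$ by M\"obius inversion. The
operator $\Delta$ preserves each $R_w$ and lowers the degree in the variables
$p_n$. Therefore $\exp(t\Delta)$ is given by a finite sum on each element of
$R_w$, and acts on $R$.

Finally, set $p_n=\sum_{i\ge1}x_i^n$, with $x_i$ of weight $1$. Since the
power sums are algebraically independent \cite[I.2]{Mac}, this embeds $R$ in
the ring of formal series in the monomials $m=\hbar^jx^\alpha$ of
non-negative weight. (Such a monomial is a product of two others in only
finitely many ways, so these series may be multiplied.) In this ring,
$\psi_n$ is the substitution $m\mapsto m^n$, and hence
\begin{equation} \label{Euler}
\Exp\Bigl(\sum_m c_m\,m\Bigr) = \prod_m (1-m)^{-c_m} ,
\end{equation}
where $m$ runs over the monomials of positive weight.

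\section{The Laplacian and involutions}

In this section, we prove the equivariant form of Wick's theorem. Let
$\sigma$ be a permutation of a finite set $S$. An involution $\iota$ of $S$
which commutes with $\sigma$ has a set $\Edge(\iota)$ of two-cycles and a set
$\Leg(\iota)$ of fixed points, both stable under $\sigma$. Let
$o(\sigma,\iota)$ be the number of orbits of $\sigma$ on $\Edge(\iota)$.

\begin{lemma} \label{Wick}
For any scalar $t$,
$$
\exp(t\Delta)\,p(\sigma|S) = \sum_{\iota^2=1,\ \iota\sigma=\sigma\iota}
t^{o(\sigma,\iota)}\,\hbar^{|\Edge(\iota)|}\,p(\sigma|\Leg(\iota)) .
$$
\end{lemma}

\begin{proof}
By a \emph{band} we mean a $\sigma$-orbit of two-element subsets of $S$ whose
members are pairwise disjoint. Its support is the union of its members. An
involution commuting with $\sigma$ amounts to a set of bands with disjoint
supports.

Let $\{a,b\}$ belong to a band, so that $\sigma^j\{a,b\}$ equals $\{a,b\}$
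whenever it meets it. There are two cases.
\begin{enumerate}
\item The points $a$ and $b$ lie in different cycles. Then $\sigma^j$ fixes
$a$ if and only if it fixes $b$, so the cycles have the same length $n$. Any
two distinct $n$-cycles support exactly $n$ bands, one for each choice of the
partner $b$ of a given point $a$. Each of these bands has $n$ members.
\item We have $b=\sigma^na$, with $n>0$ minimal. Then $\sigma^n\{a,b\}$
contains $b$, so $\sigma^nb=a$, and the cycle has length $2n$. Any
$2n$-cycle supports exactly one band, consisting of its $n$ pairs of opposite
points.
\end{enumerate}
Applied to $p(\sigma|S)$, the operator $\frac12\partial^2/\partial p_n^2$
deletes an unordered pair of $n$-cycles in all possible ways, and
$\partial/\partial p_{2n}$ deletes a $2n$-cycle in all possible ways. Thus
$$
\Delta\,p(\sigma|S) = \sum_{\text{bands }B} \hbar^{|B|}\,
p(\sigma|S\setminus\operatorname{supp}B) .
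$$
By iteration, $\Delta^rp(\sigma|S)$ is the corresponding sum over sequences
of $r$ bands with disjoint supports. Dividing by $r!$ leaves the sum over
involutions with $o(\sigma,\iota)=r$.
\end{proof}

For example, if $\sigma=(12)(34)$, then
$$
\exp(t\Delta)\,p_2^2 = p_2^2 + 2t\hbar p_2 + 2t\hbar^2 + t^2\hbar^2 .
$$
The four terms count the identity; $(12)$ and $(34)$; $(13)(24)$ and
$(14)(23)$; and $\sigma$ itself.

\section{Characteristics of modular operads}

In this section, we evaluate one sum over graphs in two ways. Fix a stable
$\Sg$-module $\V$ and $t\in\{1,0,-1\}$.

\sub{The sum over all graphs}
For a graph $G$, put
$$
z_t(G) = \frac{\hbar^{\kappa(G)}}{|\Aut(G)|} \sum_{\sigma\in\Aut(G)}
t^{o(\sigma,G)}\,\Str(\sigma|\V(G))\,p(\sigma|\Leg(G)) .
$$
This has the same weight as $G$, so the sum $Z_t=\sum_Gz_t(G)$ over all
graphs is an element of $R$.

\begin{proposition} \label{vertices}
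$Z_t=\exp(t\Delta)Z_0$.
\end{proposition}

\begin{proof}
Let $K$ be a graph without edges. For an involution $\iota$ of $\Flag(K)$,
let $K_\iota$ be the graph with the same vertices and flags as $K$, and with
involution $\iota$. Every graph has this form, for a graph $K$ which is
unique up to isomorphism.

The group $\Aut(K)$ acts on the involutions by conjugation. Its orbits are
the isomorphism classes of the graphs $K_\iota$, and the stabilizer of
$\iota$ is $\Aut(K_\iota)$. Moreover, $\V(K_\iota)=\V(K)$ and
$\kappa(K_\iota)=\kappa(K)+|\Edge(\iota)|$. The graphs arising from $K$
therefore contribute to $Z_t$ the amount
$$
\sum_\iota \frac{|\Aut(K_\iota)|}{|\Aut(K)|}\,z_t(K_\iota)
= \frac{\hbar^{\kappa(K)}}{|\Aut(K)|} \sum_{\sigma\in\Aut(K)}
\Str(\sigma|\V(K)) \sum_{\iota\sigma=\sigma\iota}
t^{o(\sigma,\iota)}\hbar^{|\Edge(\iota)|}p(\sigma|\Leg(\iota)) .
$$
By Lemma \ref{Wick}, the inner sum is $\exp(t\Delta)p(\sigma|\Flag(K))$, so
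this contribution is $\exp(t\Delta)z_0(K)$. Now sum over $K$, noting that
$z_0$ vanishes on graphs with an edge.
\end{proof}

\begin{proposition} \label{components}
$Z_t=\Exp(\Ch(\MM_t\V))$.
\end{proposition}

\begin{proof}
Suppose that $U=\bigoplus_mU[m]$ is a direct sum of finite-dimensional graded
spaces, indexed by monomials $m=\hbar^jx^\alpha$. We call $m$ the type of
$U[m]$, and write $\langle U\rangle=\sum_m\chi(U[m])\,m$.

Let $X$ be a vector space in degree $0$ with a basis of ``colours'', of types
$x_1,x_2,\dots$. For a finite set $S$, the space $X^{\otimes S}$ has as basis
the colourings of $S$, the type of a colouring being the product of the types
of its values. A permutation $\sigma$ of $S$ fixes just the colourings which
are constant on its cycles, and their types add up to $p(\sigma|S)$. Put
$$
W(G) = \V_t(G)\otimes X^{\otimes\Leg(G)} ,
$$
with all types multiplied by $\hbar^{\kappa(G)}$. Applying \eqref{average} in
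each type, and using \eqref{sign}, we obtain
$$
z_t(G) = \bigl\langle W(G)_{\Aut(G)} \bigr\rangle , \qquad
\Ch(\MM_t\V) = \sum_{g,n} \hbar^{g-1}
\bigl\langle (\MM_t\V\db{g,n}\otimes X^{\otimes n})_{\Sg_n} \bigr\rangle .
$$
If $G$ has $n$ legs, then $\Sg_n$ permutes their numberings simply
transitively, so that
$(N(G)\otimes X^{\otimes n})_{\Sg_n}=X^{\otimes\Leg(G)}$ as
$\Aut(G)$-modules. The second formula thus reads
$$
\Ch(\MM_t\V) = \langle U\rangle , \qquad\text{where}\quad
U = \bigoplus_{C\text{ connected}} W(C)_{\Aut(C)} .
$$

Now let $G$ be the graph with $r_C$ components isomorphic to $C$, for each
connected graph $C$. Then $W(G)=\bigotimes_CW(C)^{\otimes r_C}$ and
$\Aut(G)=\prod_C\bigl(\Aut(C)^{r_C}\rtimes\Sg_{r_C}\bigr)$, whence
$$
W(G)_{\Aut(G)} = \bigotimes_C \Sym^{r_C}\bigl(W(C)_{\Aut(C)}\bigr) .
$$
Summing over $G$ gives $Z_t=\langle\Sym U\rangle$, where $\Sym U$ is the free
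graded commutative algebra on $U$. Choose a homogeneous basis of $U$. An even
basis vector of type $m$ contributes a factor $(1-m)^{-1}$ to
$\langle\Sym U\rangle$, and an odd one contributes a factor $1-m$. All of
these types have positive weight, so \eqref{Euler} gives
$$
Z_t = \prod_m (1-m)^{-\chi(U[m])} = \Exp\langle U\rangle . \qedhere
$$
\end{proof}

\begin{theorem} \label{main}
For every stable $\Sg$-module $\V$ and $t\in\{1,0,-1\}$,
$$
\Ch(\MM_t\V) = \Log\bigl(\exp(t\Delta)\Exp(\Ch(\V))\bigr) .
$$
\end{theorem}

\begin{proof}
Since $\MM_0\V=\V$, Propositions \ref{vertices} and \ref{components} give
$$
\Exp(\Ch(\MM_t\V)) = Z_t = \exp(t\Delta)Z_0 = \exp(t\Delta)\Exp(\Ch(\V)) .
$$
Apply $\Log$.
\end{proof}

\sub{Chain complexes and the Feynman transform} \label{complexes}
We now allow the components of a stable $\Sg$-module to be chain complexes
with finite-dimensional homology, and put $\Ch(\V)=\Ch(H_\bullet\V)$. For
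finite-dimensional complexes this agrees with the earlier definition, since
supertraces are unchanged on passing to homology.

By its definition \cite[(5.1)]{GK}, the Feynman transform $\FF\A$ of a
modular operad is $\MM_{-1}\A^*$, where $\A^*$ is the linear dual, with an
equivariant differential $\delta+\partial$. Here $\delta$ is induced by the
differential of $\A$, while $\partial$ raises the number of edges by one. For
a modular operad $\A$ twisted by $\Det(\Edge)$, the transform $\FF^{-1}\A$ is
$\MM_1\A^*$, with a differential of the same form.

\begin{corollary}[Getzler--Kapranov]
If $\V$ is a stable $\Sg$-module and $\A$ is a modular operad, both of chain
complexes with finite-dimensional homology, then
\begin{align*}
\Ch(\MM\V) &= \Log\bigl(\exp(\Delta)\Exp(\Ch(\V))\bigr), \\
\Ch(\FF\A) &= \Log\bigl(\exp(-\Delta)\Exp(\Ch(\A))\bigr).
\end{align*}
If $\A$ is twisted by $\Det(\Edge)$, the second formula holds with $\FF^{-1}$
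and $\Delta$ in place of $\FF$ and $-\Delta$.
\end{corollary}

\begin{proof}
The functor $\MM_t$ commutes with homology, by the K\"unneth formula and the
exactness of coinvariants. The first formula is thus Theorem \ref{main} for
$H_\bullet\V$, with $t=1$.

The filtration of $\FF\A\db{g,n}$ by the number of edges is finite. Its
spectral sequence has the finite-dimensional first page
$\MM_{-1}(H_\bullet\A)^*\db{g,n}$, and supertraces are the same on all
subsequent pages. Hence $\Ch(\FF\A)=\Ch(\MM_{-1}(H_\bullet\A)^*)$. Dualizing
does not change the characteristic, since every permutation is conjugate to
its inverse. Now apply Theorem \ref{main} with $t=-1$. The proof for
$\FF^{-1}$ is the same, with $t=1$.
\end{proof}

\sub{Remarks}
(a) The two kinds of band may be weighted separately. Write
$\Delta=\Delta'+\Delta''$, where $\Delta'$ contains the second derivatives.
The proof of Lemma \ref{Wick} shows that $\exp(a\Delta'+b\Delta'')$ gives
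weight $a$ to each band of the first kind and weight $b$ to each band of the
second. The bands of the second kind are those whose edges are reversed by a
power of $\sigma$. If we tensor the copy of $L_{-1}$ on each edge with the
orientation line of that edge, we obtain the orientation cocycle of
\cite[Section 4]{GK}, and \eqref{sign} acquires an additional sign for each
such band. The characteristic of the free modular operad with this twist is
therefore given by Theorem \ref{main} with $-\Delta'+\Delta''$ in place of
$t\Delta$.

(b) On polynomials, and for $\hbar>0$, the operator $\exp(\Delta)$ averages
over the translations $p_n\mapsto p_n+\xi_n$. Here the $\xi_n$ are
independent Gaussian variables of variance $n\hbar^n$, with mean
$\hbar^{n/2}$ for even $n$ and $0$ for odd $n$. This is the measure by which
Theorem \ref{main} is restated as a Fourier transform in
\cite[Section 8]{GK}. Setting $t=\hbar=1$ and all $p_n=0$ in Lemma
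\ref{Wick} recovers the known fact that its moments count the perfect
matchings fixed by a permutation. The same moments occur in the work of
Diaconis and Shahshahani on traces of random orthogonal matrices \cite{DS}.

\end{document}
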